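\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\qq}{\mathscr{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[Haar shifts for arbitrary measures]{Haar shifts for arbitrary measures:\\ a testing criterion and the sharp dependence on complexity}
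\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 60G42}
\keywords{Haar shift operators, non-doubling measures, weak-type $(1,1)$, complexity, $A_2$ weights.}

\begin{abstract}
Let $\mu$ be a locally finite Borel measure on $\R^d$. We prove that an $L^2(\mu)$-bounded Haar shift, cancellative or not, is of weak-type $(1,1)$ if and only if it satisfies an $L^1$ testing condition on one function per cube. This removes the non-degeneracy hypothesis from a theorem of L\'opez-S\'anchez, Martell and Parcet, and lowers the dependence on the complexity from exponential to linear, which is optimal. For cancellative shifts we also characterize $L^p(\mu)$ boundedness, with sharp growth. For cancellative shifts with the usual normalization, the known bounds that are linear in the complexity $\kappa$ are not optimal, even for Lebesgue measure: the sharp bounds are $\sqrt\kappa$ for the weak-type $(1,1)$ and $[w]_{A_2}\min\{[w]_{A_2},\kappa\}^{1/2}$ on $L^2(w)$.
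\end{abstract}

\maketitle

\section{Introduction}

Haar shifts are the discrete building blocks of singular integrals. By Hyt\"onen's representation theorem \cite{Hy}, a Calder\'on-Zygmund operator is an average of paraproducts and of shifts of all complexities. One therefore wants to know both when a shift is bounded and how its norm grows with the complexity. For Lebesgue measure and the usual normalization of the kernels, the weak-type $(1,1)$ norm grows at most linearly, see \cite[Proposition 5.1]{Hy} and \cite[Theorem 5.2]{HPTV}. The same is true of the constant in the $A_2$ theorem for shifts, by \cite{Tr} and \cite{HLM}.

For a non-doubling measure $\mu$, even boundedness can fail. L\'opez-S\'anchez, Martell and Parcet \cite{LMP} studied the operators
\begin{equation}\label{eq:LMP}
\Sha f=\sum_{Q\in\dd}\ \sum_{R\in\dd_r(Q),\,S\in\dd_s(Q)}\alpha^Q_{R,S}\av{f,\phi_R}\psi_S,
\qquad \sup_{Q,R,S}|\alpha^Q_{R,S}|<\infty.
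\end{equation}
Here $\phi_R$ and $\psi_R$ are supported in $R$, are constant on its children, have $\mu$-integral zero, and have $L^2(\mu)$ norm $1$ or $0$. Let $\Xi$ be the supremum of $\|\phi_R\|_{L^\infty(\mu)}\|\psi_S\|_{L^1(\mu)}$ over the pairs in the sum. Their main result, \cite[Theorem 2.11 and Remark 3.10]{LMP}, is the estimate
\begin{equation}\label{eq:LMPbound}
\|\Sha\|_{L^1\to L^{1,\infty}}\lesssim\|\Sha\|_{L^2\to L^2}+2^{sd}(r2^{rd}+1)\,\Xi\,\sup|\alpha^Q_{R,S}|,
\end{equation}
together with the necessity of $\Xi<\infty$ when $\inf|\alpha^Q_{R,S}|>0$. For general non-cancellative shifts they give a sufficient condition, assuming global and local $L^2(\mu)$ bounds.

These results were extended to operator-valued functions in \cite{CL}. For the so-called balanced measures there are now sparse and weighted bounds \cite{CPW,BBDPW,GL} and $H^1$ and BMO estimates \cite{CW}. For arbitrary measures, shifts with normalized kernels satisfy a sparse bound which is linear in the complexity \cite[Theorem A]{BBDPW}. Two questions remain:
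\begin{quote}\em
Exactly which Haar shifts are of weak-type $(1,1)$ for a given measure? What is the true growth of their norms with the complexity?
\end{quote}
Our answers are the following.
\begin{itemize}
\item \textit{All shifts bounded on $L^2(\mu)$.} The weak-type $(1,1)$ is equivalent to a single testing condition, with no assumption of cancellation or non-degeneracy. The norm grows linearly in $r$, and this is sharp (Theorem \ref{thm:char}).
\item \textit{Cancellative shifts.} Higher integrability of the kernels gives a sharp scale of bounds $(r+1)^{1/q}$, $1\le q\le2$. For normalized kernels the growth is $\sqrt{r+1}$. Boundedness on $L^p(\mu)$ is decided block by block (Theorem \ref{thm:canc}).
\item \textit{Weights.} The square root survives in the $A_2$ theorem. We find the optimal bound jointly in the complexity and in the characteristic of the weight (Theorem \ref{thm:A2}).
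\end{itemize}
To our knowledge the square root bounds are new also for Lebesgue measure.

The weak-type estimates use the Calder\'on-Zygmund decomposition of \cite{LMP}. Each stopping cube influences $r+1$ of its ancestors. Adding these contributions in $L^1$ gives the linear bound. In the cancellative case they are martingale differences, so they can be added in $L^2$, and the stopping condition controls their size. The weighted estimate rests on an entropy inequality (Lemma \ref{lem:entropy}) in which the complexity and the logarithm of the stopping height are added rather than multiplied. This allows us to stop at a height as large as the complexity at no extra cost.

Section \ref{sec:main} contains the statements and Section \ref{sec:proofs} the proofs of the estimates. The examples showing their optimality are in Section \ref{sec:examples}. Section \ref{sec:further} treats paraproducts and maximal truncations, and discusses the hypotheses.

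\section{Main results}\label{sec:main}

Throughout, $\mu$ is a Borel measure on $\R^d$ which is finite on bounded sets. Functions are real-valued, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. We write $\|T\|_{p\to q}$ and $\|T\|_{1\to1,\infty}$ for operator norms. Constants implicit in $\lesssim$ are absolute unless a subscript says otherwise.

Let $\dd$ be the standard dyadic grid and $\dd_k$ its cubes of side-length $2^{-k}$. We write $\dd(Q)$ for the dyadic subcubes of $Q$, $\dd_k(Q)$ for those lying $k$ generations below $Q$, $Q^{(k)}$ for the $k$-th ancestor, and $\widehat Q=Q^{(1)}$. Cubes of measure zero are discarded. A \emph{step function} is a finite linear combination of indicators of dyadic cubes. Let $\av f_Q$ be the $\mu$-average of $f$ on $Q$ and $\E_kf=\sum_{Q\in\dd_k}\av f_Q1_Q$. For $Q\in\dd_k$ put
$$
\D_Qf=1_Q(\E_{k+1}f-\E_kf),\qquad \D^r_Q=\sum_{R\in\dd_r(Q)}\D_R .
$$

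\begin{definition}
A \emph{Haar shift of complexity $(r,s)$} is a sum $\Sha=\sum_{Q\in\dd}T_Q$ of integral operators with respect to $\mu$. The kernel $K_Q$ of $T_Q$ is supported in $Q\times Q$ and is constant on $S\times R$ for all $S\in\dd_{s+1}(Q)$ and $R\in\dd_{r+1}(Q)$. The shift is \emph{cancellative} if $T_Q=\D^s_QT_Q\D^r_Q$ for all $Q$, and \emph{normalized} if $|K_Q|\le1/\mu(Q)$ for all $Q$. It is \emph{bounded on $L^2(\mu)$} if there is a bounded operator, also denoted $\Sha$, and finite families $\qq_n\nearrow\dd$ such that $\av{\Sha f,g}=\lim_n\sum_{Q\in\qq_n}\av{T_Qf,g}$ for all step functions $f,g$.
\end{definition}

For fixed $r$ the projections $\D^r_Q$ are mutually orthogonal. Hence a cancellative shift satisfies $\|\Sha\|_{2\to2}=\sup_Q\|T_Q\|_{2\to2}$. In particular, normalized cancellative shifts are contractions on $L^2(\mu)$, and the operators \eqref{eq:LMP} are always bounded on $L^2(\mu)$. Our test functions and testing constant are
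$$
e_Q=\frac{1_Q}{\mu(Q)}-\frac{1_{\widehat Q}}{\mu(\widehat Q)},\qquad
\Gamma=\sup_{Q\in\dd}\|\Sha e_Q\|_1 .
$$

\begin{theorem}\label{thm:char}
Let $\Sha$ be a Haar shift of complexity $(r,s)$, cancellative or not, which is bounded on $L^2(\mu)$. Then $\Sha$ is of weak-type $(1,1)$ if and only if $\Gamma<\infty$. More precisely,
\begin{align}
\|\Sha\|_{1\to1,\infty}&\le10\,\|\Sha\|_{2\to2}+2(r+1)\,\Gamma,\label{eq:suff}\\
\Gamma&\le6(r+1)2^{(s+1)d}\big(\|\Sha\|_{1\to1,\infty}+\|\Sha\|_{2\to2}\big).\label{eq:nec}
\end{align}
The order of growth $r+1$ in \eqref{eq:suff} is optimal for every $s$.
\end{theorem}

For a cancellative shift we set
$$
\Gamma_q=\sup_{Q\in\dd}\mu(Q)^{1-\frac1q}\|T_Q\|_{1\to q},\qquad
\mathcal N_p=\sup_{Q\in\dd}\|T_Q\|_{p\to p}.
$$
If $P\in\dd_{r+1}(Q)$, then $\Sha e_P=T_Qe_P=T_Q(1_P/\mu(P))$. It follows that $\Gamma=\Gamma_1=\mathcal N_1$. For normalized shifts, $\Gamma_q\le1$.

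\begin{theorem}\label{thm:canc}
Let $\Sha$ be a cancellative Haar shift of complexity $(r,s)$ which is bounded on $L^2(\mu)$.
\begin{enumerate}
\item[(i)] For $1\le q\le2$,
$$
\|\Sha\|_{1\to1,\infty}\le33\big(\|\Sha\|_{2\to2}+(r+1)^{1/q}\,\Gamma_q\big).
$$
In particular, $\|\Sha\|_{1\to1,\infty}\le66\sqrt{r+1}$ if $\Sha$ is normalized.
\item[(ii)] Let $1<p<\infty$, and put $n=r$ if $p\le2$ and $n=s$ if $p>2$. Then
$$
\tfrac12\,\mathcal N_p\le\|\Sha\|_{p\to p}\lesssim_p(n+1)^{|\frac1p-\frac12|}\big(\|\Sha\|_{2\to2}+\mathcal N_p\big).
$$
\end{enumerate}
All these powers of the complexity are optimal. For normalized shifts, the growth $\sqrt{r+1}$ is attained with Lebesgue measure.
\end{theorem}

\begin{corollary}\label{cor:LMP}
Let $\Sha$ be any operator of the form \eqref{eq:LMP}. Consider the condition
$$
\sup_{Q,R,S}|\alpha^Q_{R,S}|\,\|\phi_R\|_{p'}\|\psi_S\|_p<\infty .
$$
For $p=1$ it is equivalent to the weak-type $(1,1)$ of $\Sha$. For $1<p<\infty$ it is equivalent to the boundedness of $\Sha$ on $L^p(\mu)$.
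\end{corollary}

Indeed, the quantity in the supremum is the $L^p$ norm of the rank one operator $1_ST_Q1_R$, so the supremum is comparable to $\mathcal N_p$ with constants depending on $d,r,s$. Moreover
$$
\Gamma=\sup_{Q,R}\|\phi_R\|_\infty\sum_{S}|\alpha^Q_{R,S}|\,\|\psi_S\|_1\le2^{sd}\,\Xi\,\sup|\alpha^Q_{R,S}|.
$$
Thus \eqref{eq:suff} implies \eqref{eq:LMPbound} with $r+1$ in place of $r2^{rd}+1$. The characterization of $L^p$ boundedness in \cite{LMP} is for non-degenerate shifts built from two-valued Haar functions. Two-weight $L^p$ criteria of a different form can be found in \cite{Vu}.

\begin{example}[Degenerate dyadic Hilbert transforms]
Let $d=1$ and $\mu(I)>0$ for all $I$. Put $m(I)=\mu(I_-)\mu(I_+)/\mu(I)$, and let $h_I$ be the $L^2(\mu)$-normalized Haar function, so that $\|h_I\|_p\approx m(I)^{1/p-1/2}$. For bounded coefficients, $\sum_I\alpha_I\av{f,h_{\widehat I}}h_I$ is bounded on $L^p(\mu)$ (of weak type, if $p=1$) if and only if
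$$
\sup_I|\alpha_I|\big(m(I)/m(\widehat I\,)\big)^{\frac1p-\frac12}<\infty .
$$
For non-degenerate coefficients this does not depend on $p\in[1,2)$. In general it does. If $m(I)/m(\widehat I\,)$ is unbounded, $1<p_0<2$ and $\alpha_I=\min\{1,m(\widehat I\,)/m(I)\}^{1/p_0-1/2}$, the condition holds for $p\le2$ exactly when $p\ge p_0$.
\end{example}

A weight is a function $w>0$ such that $w$ and $w^{-1}$ are locally $\mu$-integrable. We put $[w]_{A_2}=\sup_{Q\in\dd}\av w_Q\av{w^{-1}}_Q$ and $L^2(w)=L^2(w\,d\mu)$.

\begin{theorem}\label{thm:A2}
Let $\Sha$ be a normalized cancellative Haar shift of complexity $(r,s)$, and let $\kappa=\max\{r,s\}+1$. For every measure $\mu$ and every weight $w$,
$$
\|\Sha\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}\min\{[w]_{A_2},\kappa\}^{1/2}.
$$
Conversely, let $\mu$ be Lebesgue measure on $\R$, let $\max\{r,s\}\ge3$ and let $A\ge1$. Then there are a weight with $[w]_{A_2}\le A$ and a normalized cancellative shift of complexity $(r,s)$ whose norm on $L^2(w)$ is $\gtrsim A\min\{A,\kappa\}^{1/2}$.
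\end{theorem}

For Lebesgue measure, a complexity-free bound of order $[w]_{A_2}^{3/2}$ can also be obtained by combining the shifted square function estimate of \cite{HLW} with the lower square function estimate of \cite{PP}. The main points of the theorem are the bound $\sqrt\kappa\,[w]_{A_2}$, which improves the bound $\kappa\,[w]_{A_2}$ of \cite{Tr,HLM,BBDPW} for cancellative shifts, and the matching example.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Localization and the Calder\'on-Zygmund decomposition}

\begin{lemma}\label{lem:loc}
Let $\Sha$ be a Haar shift of complexity $(r,s)$ bounded on $L^2(\mu)$, and let $h$ be a step function supported in $P\in\dd$.
\begin{enumerate}
\item[(a)] $\Sha h$ is supported in the quadrant of $\R^d$ containing $P$. If $\int h\,d\mu=0$, it is supported in $P^{(r)}$.
\item[(b)] For $i\ge1$, $\Sha h$ is constant on every cube of $\dd_{s+1}(P^{(i)})$ disjoint from $P^{(i-1)}$.
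\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion says that $\Sha h$ is orthogonal to certain step functions, so it suffices to check it for each $T_Qh$. We may assume that $Q$ meets $P$, and then $Q$ lies in the same quadrant. If $Q\not\subset P^{(r)}$, then $K_Q(x,\cdot)$ is constant on $P$. This gives (a). If $T_Qh$ is nonzero somewhere in $P^{(i)}\setminus P^{(i-1)}$, then $Q\supset P^{(i)}$. This gives (b).
\end{proof}

By density it suffices to prove the weak-type estimates for step functions $f$. By Lemma \ref{lem:loc}(a) we may also assume that $f$ is supported in one quadrant $U$. Fix $t,\lambda>0$. If $\lambda\mu(U)\le\|f\|_1$, then $\mu\{|\Sha f|>t\}\le\|f\|_1/\lambda$, which is better than all the bounds below. Otherwise $\av{|f|}_Q\le\lambda$ for all large cubes, and there are finitely many maximal cubes $Q_j\in\dd_{k_j}$ with $\av{|f|}_{Q_j}>\lambda$. Their union $\Omega$ has measure at most $\|f\|_1/\lambda$. With $f_j=f1_{Q_j}$, write $f=g+b+\beta$, where
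\begin{gather*}
g=f1_{U\setminus\Omega}+\sum_j\E_{k_j-1}f_j,\qquad
b=\sum_j\big(f_j-\E_{k_j+r}f_j\big),\\
\beta=\sum_j\big(\E_{k_j+r}f_j-\E_{k_j-1}f_j\big).
\end{gather*}
This is the decomposition of \cite{LMP}, in the streamlined form of \cite{CCP}, with $r$ further generations moved from $b$ to $\beta$.

We recall from \cite[Lemma 3.3]{LMP} the estimate for $g$. Since $\av{|f|}_{\widehat Q_j}\le\lambda$ and the $Q_i$ are disjoint,
$$
\Big\|\sum_j\E_{k_j-1}|f_j|\Big\|_2^2\le2\sum_j\frac{\|f_j\|_1}{\mu(\widehat Q_j)}\sum_{i:\,\widehat Q_i\subset\widehat Q_j}\|f_i\|_1\le2\lambda\|f\|_1 .
$$
As $|f|\le\lambda$ almost everywhere off $\Omega$, we get $\|g\|_2^2\le6\lambda\|f\|_1$. The function $f_j-\E_{k_j+r}f_j$ has integral zero on each cube of $\dd_r(Q_j)$. By Lemma \ref{lem:loc}(a), $\Sha b$ therefore vanishes off $\Omega$. Hence
\begin{equation}\label{eq:CZ}
\mu\{|\Sha f|>t\}\le\Big(\frac1\lambda+\frac{24\lambda\|\Sha\|_{2\to2}^2}{t^2}\Big)\|f\|_1+\mu\{|\Sha\beta|>t/2\}.
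\end{equation}

\subsection{The testing criterion}

\begin{proof}[Proof of Theorem \ref{thm:char}]
For every cube $P$ we have $\D_Ph=\sum_{Q\in\dd_1(P)}\big(\int_Qh\,d\mu\big)e_Q$, and so $\|\Sha\D_Ph\|_1\le\Gamma\int_P|h|\,d\mu$. Since
$$
\beta=\sum_j\Big(\D_{\widehat Q_j}f_j+\sum_{0\le i<r}\ \sum_{P\in\dd_i(Q_j)}\D_Pf_j\Big),
$$
it follows that $\|\Sha\beta\|_1\le(r+1)\Gamma\|f\|_1$. Taking $\lambda=t/(5\|\Sha\|_{2\to2})$ in \eqref{eq:CZ} proves \eqref{eq:suff}.

For the converse, fix $Q$, put $P=\widehat Q$, and write $e_Q=\sum_{P'\in\dd_1(P)}c_{P'}1_{P'}$. Then $\sum|c_{P'}|\mu(P')=\|e_Q\|_1\le2$. Split $\Sha e_Q=u+v$, where
$$
u=\sum_{P'}c_{P'}1_{P'}\Sha1_{P'},\qquad v=\sum_{P'}c_{P'}(1-1_{P'})\Sha1_{P'}.
$$
By Cauchy-Schwarz on each $P'$, $\|u\|_1\le2\|\Sha\|_{2\to2}$. Outside $P^{(r)}$ we have $v=\Sha e_Q=0$. Now apply Lemma \ref{lem:loc}(b) to each $1_{P'}$. It shows that $v$ is constant on each cube of $\dd_{s+1}(P)$ and, for $1\le i\le r$, on each cube of $\dd_{s+1}(P^{(i)})$ disjoint from $P^{(i-1)}$. So $v$ takes at most $N=(r+1)2^{(s+1)d}$ nonzero values, and
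$$
\|v\|_1\le N\|v\|_{1,\infty}\le2N\big(\|\Sha e_Q\|_{1,\infty}+\|u\|_1\big)\le4N\big(\|\Sha\|_{1\to1,\infty}+\|\Sha\|_{2\to2}\big).
$$
Adding the bound for $u$ gives \eqref{eq:nec}. Optimality is shown in Section \ref{sec:ex1}.
\end{proof}

\subsection{Cancellative shifts}

\begin{proof}[Proof of Theorem \ref{thm:canc}, part \textup{(i)}]
Let $Q\in\dd_k$. The operator $\D^r_Q$ applied to the $j$-th term of $\beta$ gives $\D^r_Qf_j$ if $k_j-1\le k+r\le k_j+r-1$, and $0$ otherwise. In the first case $Q$ is larger than $Q_j$, so $\D^r_Qf_j=0$ unless $Q\supsetneq Q_j$. Since $T_Q=T_Q\D^r_Q$, we obtain
$$
\Sha\beta=\sum_QT_Qu_Q,\qquad u_Q=\sum_{j:\ Q_j\subsetneq Q\subset Q_j^{(r+1)}}f_j .
$$
Each $f_j$ occurs $r+1$ times, so $\sum_Q\|u_Q\|_1\le(r+1)\|f\|_1$. If $u_Q\ne0$, then $Q$ strictly contains a maximal cube, so $\|u_Q\|_1\le\lambda\mu(Q)$. Therefore
$$
\|T_Qu_Q\|_q^q\le\Gamma_q^q\,\mu(Q)^{1-q}\|u_Q\|_1^q\le\Gamma_q^q\,\lambda^{q-1}\|u_Q\|_1 .
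$$
Since $T_Q=\D^s_QT_Q$, the functions $\xi_k=\sum_{Q\in\dd_k}T_Qu_Q$ form a finite martingale difference sequence. For such sequences and $1\le q\le2$, the von Bahr-Esseen inequality \cite{vBE} states that $\|\sum\xi_k\|_q^q\le2\sum\|\xi_k\|_q^q$. Thus
$$
\|\Sha\beta\|_q^q\le2(r+1)\Gamma_q^q\,\lambda^{q-1}\|f\|_1 .
$$
Put $B=\|\Sha\|_{2\to2}+(r+1)^{1/q}\Gamma_q$ and $\lambda=t/B$. By Chebyshev's inequality, the right side of \eqref{eq:CZ} is at most $(1+24+8)B\|f\|_1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canc}, part \textup{(ii)}]
The lower bound holds because $T_Q=\Sha\D^r_Q$ and $\|\D^r_Q\|_{p\to p}\le2$. For the upper bound we may assume by duality that $p\ge2$. By Fatou's lemma we may assume that only finitely many $T_Q$ are nonzero, and then we may work inside one cube.

We use the Burkholder and Burkholder-Rosenthal inequalities \cite{Bu}: for martingale differences $\xi_k$ adapted to a filtration $(\mathcal F_k)$,
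\begin{align*}
\Big\|\sum\xi_k\Big\|_p&\approx_p\Big\|\Big(\sum\xi_k^2\Big)^{\frac12}\Big\|_p\\
&\approx_p\Big\|\Big(\sum\mathbb E(\xi_k^2\,|\,\mathcal F_{k-1})\Big)^{\frac12}\Big\|_p+\Big(\sum\|\xi_k\|_p^p\Big)^{\frac1p}.
\end{align*}
We also use the dual form of Doob's inequality, $\|\sum\E_kz_k\|_{p/2}\lesssim_p\|\sum z_k\|_{p/2}$ for $z_k\ge0$.

Let $d_k=\E_{k+r+1}f-\E_{k+r}f$ and $\xi_k=\sum_{Q\in\dd_k}T_Qf=\sum_{Q\in\dd_k}T_Qd_k$. Then
$$
\E_k\xi_k^2\le\mathcal N_2^2\,\E_kd_k^2,\qquad\|\xi_k\|_p\le\mathcal N_p\|d_k\|_p .
$$
For $0\le j\le s$, let $\sum^{(j)}$ denote the sum over $k\equiv j$ modulo $s+1$, and put $S_j=(\sum^{(j)}d_k^2)^{1/2}$. We have $\E_k\xi_k=0$ and $\E_{k+s+1}\xi_k=\xi_k$. So the inequalities above apply in each residue class, with conditioning on $\dd_k$, and give
$$
\Big\|\sum\nolimits^{(j)}\xi_k^2\Big\|_{p/2}\lesssim_p(\mathcal N_2+\mathcal N_p)^2\|S_j\|_p^2 .
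$$
By Burkholder's inequality and the triangle inequality in $L^{p/2}$,
$$
\|\Sha f\|_p^2\lesssim_p(\mathcal N_2+\mathcal N_p)^2\sum_j\|S_j\|_p^2 .
$$
Finally, by H\"older's inequality and $\sum_jS_j^p\le(\sum_kd_k^2)^{p/2}$,
$$
\sum_j\|S_j\|_p^2\le(s+1)^{1-\frac2p}\Big(\sum_j\|S_j\|_p^p\Big)^{\frac2p}\lesssim_p(s+1)^{1-\frac2p}\|f\|_p^2 .\qedhere
$$
\end{proof}

\subsection{An entropy inequality}

For a locally integrable $F\ge0$, write $F(Q)=\int_QF\,d\mu$ and
$$
\delta_r(F,Q)=\frac{\|\D^r_QF\|_1^2}{F(Q)},
$$
with $0/0=0$. Given a cube $P$ and $\theta\ge1$, let $\cc_\theta(F,P)$ be the family of $Q\in\dd(P)$ such that $\av F_{Q'}\le\theta\av F_P$ whenever $Q\subset Q'\subset P$. The other subcubes of $P$ are those contained in one of the maximal cubes $P_i\subsetneq P$ with $\av F_{P_i}>\theta\av F_P$. In particular, they all lie in a set of measure at most $\mu(P)/\theta$.

The case $r=0$ of the next lemma is a variant of the summation conditions in \cite{FKP,Bk}.

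\begin{lemma}\label{lem:entropy}
We have $\displaystyle\sum_{Q\in\cc_\theta(F,P)}\delta_r(F,Q)\le(4r+8+8\log\theta)\,F(P)$.
\end{lemma}

\begin{proof}
We may assume $F(P)>0$. By Cauchy-Schwarz, $\delta_r(F,Q)\le\sum_{R\in\dd_r(Q)}\delta_0(F,R)$, and each $R$ arises from only one $Q$. If such an $R$ is not in $\cc_\theta(F,P)$, then $R\subset P_i\subsetneq Q$ for some $i$. Hence $R\in\dd_m(P_i)$ with $0\le m<r$. Since $\delta_0(F,R)\le4F(R)$, these cubes contribute at most $4rF(P)$.

For the other cubes, put $\lambda=\theta\av F_P$ and
$$
\Phi(t)=t\log(t/\lambda)-t\quad(0\le t\le\lambda),\qquad\Phi(t)=-\lambda\quad(t\ge\lambda).
$$
This function is convex and nonpositive, and $\Phi''(t)=1/t$ on $(0,\lambda)$. Thus, for $0<x\le\lambda$ and $y\ge0$,
$$
\Phi(y)-\Phi(x)-\Phi'(x)(y-x)\ge\frac{(x-y)_+^2}{2x}.
$$
For $R\in\dd_k$, let $\Delta_R=\int_R\big(\Phi(\E_{k+1}F)-\Phi(\E_kF)\big)d\mu$. This is nonnegative by Jensen's inequality. If $x=\av F_R\in(0,\lambda]$ and $y=\E_{k+1}F$, then $\int_R(y-x)\,d\mu=0$, and so
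$$
\|\D_RF\|_1^2=4\Big(\int_R(x-y)_+\,d\mu\Big)^2\le4\mu(R)\int_R(x-y)_+^2\,d\mu\le8F(R)\Delta_R .
$$
Hence $\delta_0(F,R)\le8\Delta_R$ for $R\in\cc_\theta(F,P)$. Telescoping and using $\Phi\le0$,
$$
\sum_{R\in\dd(P)}\Delta_R\le-\mu(P)\,\Phi(\av F_P)=(1+\log\theta)F(P).\qedhere
$$
\end{proof}

A family $\mathscr S$ is \emph{sparse} if there are disjoint sets $E_P\subset P$, $P\in\mathscr S$, with $\mu(E_P)\ge\mu(P)/2$. For locally integrable $F,G\ge0$ put
$$
\Lambda_Q=\frac{\|\D^r_QF\|_1\|\D^s_QG\|_1}{\mu(Q)}=\big(\av F_Q\av G_Q\,\delta_r(F,Q)\,\delta_s(G,Q)\big)^{1/2}.
$$
The next lemma is a sparse bound with linear constant, as in \cite{CDO,BBDPW}. We need the sparse family to be chosen inside a prescribed one.

\begin{lemma}\label{lem:sparse}
Every finite family $\qq\subset\dd$ has a sparse subfamily $\mathscr S$ such that
$$
\sum_{Q\in\qq}\Lambda_Q\lesssim\kappa\sum_{P\in\mathscr S}\av F_P\av G_P\,\mu(P).
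$$
\end{lemma}

\begin{proof}
Let $\cc(P)=\cc_4(F,P)\cap\cc_4(G,P)$. Start $\mathscr S$ with the maximal cubes of $\qq$. Once $P$ is selected, select the maximal cubes of $(\qq\cap\dd(P))\setminus\cc(P)$. These cover at most half of the measure of $P$, so $\mathscr S$ is sparse. Every $Q\in\qq$ belongs to $\cc(P)$, where $P$ is the smallest selected cube containing it. By Cauchy-Schwarz and Lemma \ref{lem:entropy},
$$
\sum_{Q\in\cc(P)}\Lambda_Q\lesssim\big(\av F_P\av G_P\big)^{\frac12}\,\kappa\,\big(F(P)G(P)\big)^{\frac12}=\kappa\av F_P\av G_P\,\mu(P).\qedhere
$$
\end{proof}

\subsection{The weighted estimate}

Let $\sigma=w^{-1}$ and $A=[w]_{A_2}$. We identify weights with the measures they define. Fix nonnegative $f\in L^2(\sigma)$ and $g\in L^2(w)$ of norm $1$, and put
$$
F=f\sigma,\qquad G=gw,\qquad f_Q=\frac{F(Q)}{\sigma(Q)},\qquad g_Q=\frac{G(Q)}{w(Q)}.
$$
For a normalized cancellative shift, $|\av{T_QF,G}|\le\Lambda_Q$. By duality, and after splitting functions into positive and negative parts, it suffices to prove that
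\begin{equation}\label{eq:goal}
\sum_{Q\in\qq}\Lambda_Q\lesssim A\min\{A,\kappa\}^{1/2}\qquad\text{for every finite }\qq\subset\dd .
\end{equation}

If $\mathscr S$ is sparse and $P\in\mathscr S$, then $\mu(P)^2\le4\mu(E_P)^2\le4\sigma(E_P)w(P)$. Since $\sigma(P)w(P)\le A\mu(P)^2$, we get $\sigma(P)\le4A\sigma(E_P)$. Therefore
\begin{equation}\label{eq:pack}
\sum_{P\in\mathscr S,\ P\subset H}\sigma(P)\le4A\,\sigma(H),\qquad H\in\dd .
\end{equation}

We recall the construction of principal cubes. Let $\nu$ be one of $\mu,\sigma,w$, let $h\ge0$, and let $\mathscr A$ be a family of cubes of bounded side-length. The \emph{principal cubes of $(h,\nu)$ in $\mathscr A$} start with the maximal cubes of $\mathscr A$. The successors of a principal cube $H$ are the maximal cubes of $\mathscr A$ inside $H$ on which the $\nu$-average of $h$ exceeds $8$ times its $\nu$-average on $H$. They cover at most $1/8$ of $\nu(H)$. For $Q\in\mathscr A$, the $\nu$-average on $Q$ is at most $8$ times that on the smallest principal cube containing $Q$. Let $M_\nu$ be the dyadic maximal operator of $\nu$. By Doob's inequality, principal cubes $H$ of $(f,\sigma)$ and $J$ of $(g,w)$ satisfy
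\begin{equation}\label{eq:princ}
\sum_Hf_H^2\,\sigma(H)\lesssim\|M_\sigma f\|_{L^2(\sigma)}^2\lesssim1,\qquad\sum_Jg_J^2\,w(J)\lesssim1 .
\end{equation}

Define
$$
X_Q^2=\frac{\|\D^r_QF\|_1^2}{\sigma(Q)}=f_Q\,\delta_r(F,Q),\qquad
Y_Q^2=\frac{\|\D^s_QG\|_1^2}{w(Q)}=g_Q\,\delta_s(G,Q),
$$
so that $\Lambda_Q=(\av\sigma_Q\av w_Q)^{1/2}X_QY_Q$.

\begin{lemma}\label{lem:square}
We have $\sum_{Q\in\dd}X_Q^2\lesssim A$ and $\sum_{Q\in\dd}Y_Q^2\lesssim A$.
\end{lemma}

\begin{proof}
By symmetry we only consider $X_Q$. Cauchy-Schwarz gives
$$
X_Q^2\le\sum_{R\in\dd_r(Q)}\frac{\|\D_RF\|_1^2}{\sigma(R)},
$$
so we may assume $r=0$. It suffices to sum over the family $\mathscr A$ of cubes of side-length at most a fixed number. Let $\pi Q$ be the smallest principal cube of $(f,\sigma)$ in $\mathscr A$ containing $Q$.

Fix a principal cube $H$, and let $\mathscr S_H$ be the principal cubes of $(F,\mu)$ in $\dd(H)$. This family is sparse. Suppose $\pi Q=H$, and let $P$ be the smallest cube of $\mathscr S_H$ containing $Q$. Then $Q\in\cc_8(F,P)$. Also $\pi P=H$, so $F(P)\le8f_H\sigma(P)$. By Lemma \ref{lem:entropy} and \eqref{eq:pack},
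$$
\sum_{\pi Q=H}f_Q\,\delta_0(F,Q)\lesssim f_H\sum_{P\in\mathscr S_H,\ \pi P=H}F(P)\lesssim Af_H^2\,\sigma(H).
$$
Now sum over $H$ using \eqref{eq:princ}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:A2}]
Lemma \ref{lem:square} and Cauchy-Schwarz give $\sum\Lambda_Q\lesssim A^{3/2}$. It remains to prove \eqref{eq:goal} with the bound $\sqrt\kappa\,A$. Following \cite{LPR}, we split $\qq$ into the families
$$
\qq_a=\big\{Q\in\qq:\ 2^a\le\av\sigma_Q\av w_Q<2^{a+1}\big\},\qquad a\ge0,\quad2^a\le A .
$$
It suffices to show that
\begin{equation}\label{eq:level}
\sum_{Q\in\qq_a}\Lambda_Q\lesssim2^{a/2}\sqrt{\kappa A}+2^a,
\end{equation}
since these bounds add up to $O(\sqrt\kappa\,A)$.

We use parallel stopping cubes, as in \cite{Hy2}. Let $\mathscr F$ and $\mathscr G$ be the principal cubes in $\qq_a$ of $(f,\sigma)$ and $(g,w)$. Let $\pi_{\mathscr F}Q$ and $\pi_{\mathscr G}Q$ be the smallest ones containing $Q$. Both families are sparse with respect to $\mu$. Indeed, the successors $J'$ of $J\in\mathscr G$ satisfy
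$$
\sum_{J'}\mu(J')\le2^{-a/2}\sum_{J'}\big(\sigma(J')w(J')\big)^{\frac12}\le2^{-a/2}\Big(\sigma(J)\frac{w(J)}8\Big)^{\frac12}\le\frac{\mu(J)}2,
$$
and the same argument applies to $\mathscr F$.

By symmetry it is enough to consider those $Q\in\qq_a$ with $\pi_{\mathscr G}Q\subset\pi_{\mathscr F}Q$. For $J\in\mathscr G$, take those with $\pi_{\mathscr G}Q=J$, and note that they satisfy $\pi_{\mathscr F}Q=\pi_{\mathscr F}J$. Let $\mathscr L(J)$ consist of the ones in $\cc_\kappa(G,J)$, and let $\mathscr B(J)$ consist of the rest.

\emph{The families $\mathscr L(J)$.} By Lemma \ref{lem:entropy} with $\theta=\kappa$, and by \eqref{eq:princ},
$$
\sum_J\sum_{Q\in\mathscr L(J)}Y_Q^2\lesssim(s+1+\log\kappa)\sum_Jg_J\,G(J)\lesssim\kappa\sum_Jg_J^2\,w(J)\lesssim\kappa .
$$
Together with Lemma \ref{lem:square} for $X_Q$, this gives
$$
\sum_J\sum_{Q\in\mathscr L(J)}\Lambda_Q\lesssim2^{a/2}\sqrt{A}\,\sqrt\kappa .
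$$

\emph{The families $\mathscr B(J)$.} Apply Lemma \ref{lem:sparse} to obtain a sparse family $\mathscr S\subset\mathscr B(J)$. Its cubes lie in a set of measure at most $\mu(J)/\kappa$, so $\sum_{P\in\mathscr S}\mu(P)\le2\mu(J)/\kappa$. For $P\in\mathscr S$,
$$
\av F_P\av G_P=f_Pg_P\av\sigma_P\av w_P\lesssim2^af_{\pi_{\mathscr F}J}\,g_J .
$$
The factor $\kappa$ in Lemma \ref{lem:sparse} therefore cancels, and
$$
\sum_{Q\in\mathscr B(J)}\Lambda_Q\lesssim2^af_{\pi_{\mathscr F}J}\,g_J\,\mu(J)\lesssim2^a\int_{E_J}M_\sigma f\,M_wg\,d\mu,
$$
where the $E_J$ are the disjoint sets given by the sparseness of $\mathscr G$. We sum in $J$ and use $\sigma w=1$, as in \cite{CMP}. The total is at most a constant times
$$
2^a\|M_\sigma f\|_{L^2(\sigma)}\|M_wg\|_{L^2(w)}\lesssim2^a .
$$
This proves \eqref{eq:level}.
\end{proof}

\section{Examples of extremal shifts and weights}\label{sec:examples}

In this section $d=1$. For $k\ge0$, let $\ep_k$ be the Rademacher function on $[0,1)$ which equals $1$ on the left half and $-1$ on the right half of each interval of $\dd_k$. We extend it by $0$ outside $[0,1)$.

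\subsection{The unweighted bounds}\label{sec:ex1}

Fix $r\ge1$ and $s\ge0$.

\begin{example}[The exponents $1/q$ and $|1/p-1/2|$]\label{ex:one}
Let $I_k=[0,2^{-k})$ and $J_k=I_k\setminus I_{k+1}$. Let $\mu$ have constant density and mass $1$ on each of $J_0,\dots,J_{r-1},I_r$, and let it be Lebesgue measure off $[0,1)$. For $0\le k<r$ define
$$
\rho_k=\ep_{k+s}1_{J_k}\quad\text{if }s\ge1,\qquad
\rho_k=\pm\Big(1_{J_k}-\frac{1_{I_{k+1}}}{r-k}\Big)\quad\text{if }s=0 .
$$
When $s=0$, the function $\sum_{i<k}\rho_i$ is constant on $I_k$, and we choose the sign of $\rho_k$ to agree with that constant. In both cases $\rho_k=\D^s_{I_k}\rho_k$ and $\|\rho_k\|_q\le2$ for all $q\ge1$. Also $|\sum_k\rho_k|\ge1$ on $J_0\cup\dots\cup J_{r-1}$, a set of measure $r$. Put
$$
\Sha f=\sum_{k<r}\av{f,\ep_{k+r}1_{I_r}}\,\rho_k .
$$
This is a cancellative shift of complexity $(r,s)$, whose $k$-th term is $T_{I_k}$. It has $\mathcal N_p\le2$ for all $p$, and $\Gamma_q\le2(r+1)^{1-1/q}$.

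If $f=1_{I_{2r}}/\mu(I_{2r})$, then $\Sha f=\sum\rho_k$. So $\|\Sha\|_{1\to1,\infty}\ge r$, which shows that \eqref{eq:suff} is sharp, and that Theorem \ref{thm:canc}(i) is sharp for each $q\in[1,2]$.

If $f=1_{I_r}\sum_{k<r}\ep_{k+r}$, then again $\Sha f=\sum\rho_k$, while $\|f\|_p\le\sqrt r$ for $p\le2$. So $\|\Sha\|_{p\to p}\ge r^{1/p-1/2}$. The adjoint gives the case $p>2$ of Theorem \ref{thm:canc}(ii).
\end{example}

\begin{example}[The square root]
For Lebesgue measure, the shift
$$
\Sha f=\sum_{k<r}\E_k(f\ep_{k+r})\,\ep_{k+s}
$$
is normalized and cancellative, of complexity $(r,s)$. The function $f=1_{[0,1)}\prod_{m=r}^{2r-1}(1+\ep_m)$ has $\|f\|_1=1$ and $\Sha f=\sum_{k<r}\ep_{k+s}$. By the Paley-Zygmund inequality, $\|\Sha\|_{1\to1,\infty}\gtrsim\sqrt r$.
\end{example}

\begin{example}[Cancellation is needed for the square root]
For Lebesgue measure, let $Z_k=\{\ep_r=\dots=\ep_{r+k}=1\}$ and $\Sha f=\sum_{k<r}\E_k(f1_{Z_k})$. This is a normalized non-cancellative shift of complexity $(r,s)$. Since $|\E_k(f1_{Z_k})|^2\le2^{-k-1}\E_kf^2$, we have $\|\Sha\|_{2\to2}\le3$. However, $f=2^r1_{Z_{r-1}}$ has $\|f\|_1=1$ and $\Sha f=r1_{[0,1)}$.
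\end{example}

\subsection{The lower bound in Theorem \ref{thm:A2}}

Let $\mu$ be Lebesgue measure. Passing to the adjoint and to $w^{-1}$ if necessary, we assume $r=\max\{r,s\}\ge3$. If $A<48$, take $w=1$ and $\Sha f=\E_0(f\ep_r)\ep_s$. Otherwise let $N=\lfloor A/48\rfloor$, and let $n$ be the largest odd integer with $n\le N$ and $2n<r$. Then $N\approx A$ and $n\approx\min\{A,\kappa\}$. We shall construct $w$ and $\Sha$ with $[w]_{A_2}\le48N$ and $\|\Sha\|_{L^2(w)\to L^2(w)}\gtrsim N\sqrt n$.

\medskip\noindent\emph{The weight.}
Choose $b\in\{n,2n\}$ with $b\notin[s,s+n)$, and note that $n\le b<r$. Put $L=r+s+n$, and group the Rademacher functions into $N$ independent blocks
$$
\ep_{\ell,j}=\ep_{\ell L+j},\qquad0\le\ell<N,\quad0\le j<L .
$$
Define $P_0=[0,1)$, $P_{\ell+1}=P_\ell\cap\{\ep_{\ell,b}=1\}$ and $B_\ell=P_\ell\setminus P_{\ell+1}$. Set
$$
W_\ell=1+\tfrac12\sgn\Big(\sum_{j<n}\ep_{\ell,s+j}\Big),\qquad U_\ell=\prod_{m<\ell}2W_m .
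$$
Let $\tau_\ell\in\{0,\dots,n\}$ be the length of the initial run of $+1$'s in $(\ep_{\ell,r},\dots,\ep_{\ell,r+n-1})$. Put $V_\ell=1+2^{\tau_\ell}/N$ if $\tau_\ell<n$, and $V_\ell=2^n$ if $\tau_\ell=n$. Finally, define
$$
w=\frac{U_\ell}{V_\ell}\ \text{ on }B_\ell\quad(0\le\ell<N),\qquad w=NU_N\ \text{ on }P_N,
$$
and extend $w$ with period $1$. As before, $\sigma=w^{-1}$.

\medskip\noindent\emph{Its characteristic.}
Condition on the first $j<n$ signs defining $\tau_\ell$ being $+1$, where $j=0$ is allowed. Then
\begin{equation}\label{eq:V}
V_\ell\ge\frac{2^j}N,\qquad
\mathbb EV_\ell=\sum_{t=j}^{n-1}2^{j-t-1}\Big(1+\frac{2^t}N\Big)+2^j\le3\cdot2^j .
\end{equation}
The variables $W_\ell$ and $\ep_{\ell,b}$ are independent. So $2W_\ell1_{\{\ep_{\ell,b}=1\}}$ has mean $1$, and $(2W_\ell)^{-1}1_{\{\ep_{\ell,b}=1\}}$ has mean $1/3$. For $\ell\le m\le N$ this gives
$$
\E_{\ell L}(U_m1_{P_m})=U_\ell1_{P_\ell},\qquad\E_{\ell L}(U_m^{-1}1_{P_m})=3^{\ell-m}U_\ell^{-1}1_{P_\ell}.
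$$
Each $V_m$ is at least $1$, has mean at most $3$, and is independent of the earlier blocks. Summing over $m$, we obtain
\begin{equation}\label{eq:avg}
\E_{\ell L}w\le2NU_\ell,\qquad\E_{\ell L}\sigma\le5/U_\ell\qquad\text{on }P_\ell,\quad0\le\ell\le N .
\end{equation}

By periodicity it suffices to consider dyadic intervals $I\subset[0,1)$ on which $w$ is not constant. For such an interval there is $\ell<N$ with $I\subset P_\ell$, $I\in\dd_k$ and $\ell L\le k<(\ell+1)L$. The function $U_\ell$ is constant on $I$.

If $I\subset B_\ell$, then $\av w_I\av\sigma_I=\av{V_\ell^{-1}}_I\av{V_\ell}_I\le3N$ by \eqref{eq:V}.

Suppose that $I\not\subset B_\ell$. We have $w\le U_\ell$ on $B_\ell$, and $U_\ell\le U_{\ell+1}\le3U_\ell$. So \eqref{eq:avg} for $\ell+1$ gives $\av w_I\le6NU_\ell$ and $\av{\sigma1_{P_{\ell+1}}}_I\le5/U_\ell$. If $I$ meets $B_\ell$, then $k\le\ell L+b$, so none of the signs defining $V_\ell$ is fixed on $I$. Hence $\av{\sigma1_{B_\ell}}_I\le3/U_\ell$. Altogether, $[w]_{A_2}\le48N$.

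\medskip\noindent\emph{The shift.}
Define
$$
\Sha f=\sum_{\ell<N}\sum_{j<n}\E_{\ell L+j}\big(f1_{B_\ell}\ep_{\ell,r+j}\big)\,\ep_{\ell,s+j}.
$$
Since $b<r$, the set $B_\ell$ is a union of intervals of $\dd_{\ell L+r}$. So $\Sha$ is a normalized cancellative shift of complexity $(r,s)$. We test it on
$$
f=2^n\sum_{\ell<N}1_{B_\ell\cap\{\tau_\ell=n\}},\qquad g=U_N1_{P_N}.
$$
Since $\int U_\ell1_{P_\ell}\,dx=1$ for every $\ell$, we have $\|f\|_{L^2(w)}^2=N/2$ and $\|g\|_{L^2(\sigma)}^2=1/N$. For $j<n\le b$,
$$
\E_{\ell L+j}\big(f1_{B_\ell}\ep_{\ell,r+j}\big)=\tfrac12\,1_{P_\ell}.
$$
The function $g$ is supported in every $P_\ell$. It is the product of the independent factors $2W_m1_{\{\ep_{m,b}=1\}}$, each of mean $1$. By Khintchine's inequality,
$$
\av{\Sha f,g}=\frac12\sum_{\ell<N}\int_0^1W_\ell\sum_{j<n}\ep_{\ell,s+j}\,dx=\frac N4\int_0^1\Big|\sum_{j<n}\ep_j\Big|\,dx\gtrsim N\sqrt n .
$$
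As $\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}\le1$, the proof of Theorem \ref{thm:A2} is complete.\qed

\section{Further results}\label{sec:further}

\subsection{Adjoints of dyadic paraproducts}

Let $\psi_Q$ be as in \eqref{eq:LMP}, and let $\gamma$ be a $\mu$-Carleson sequence, that is, $\sum_{Q\subset P}\gamma_Q^2\le C\mu(P)$ for all $P$. The adjoint paraproduct
$$
\Pi_\gamma^*f=\sum_Q\gamma_Q\av{f,\psi_Q}\frac{1_Q}{\mu(Q)}
$$
is a Haar shift of complexity $(0,0)$, and it is bounded on $L^2(\mu)$ by \cite[Section 5.2]{LMP}. In \cite[Theorem 5.8]{LMP} the weak-type $(1,1)$ is characterized for all Carleson sequences simultaneously. Theorem \ref{thm:char} decides it for each sequence. If $P$ is a child of $Q$, then $\Pi_\gamma^*e_P=\gamma_Q\av{\psi_Q}_P1_Q/\mu(Q)$. Therefore $\Pi_\gamma^*$ is of weak-type $(1,1)$ if and only if $\sup_Q|\gamma_Q|\,\|\psi_Q\|_\infty<\infty$.

\subsection{Maximal truncations}

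Theorem \ref{thm:canc}(i) holds, with a larger absolute constant, for
$$
\Sha_*f=\sup_k\Big|\sum_{m\le k}\sum_{Q\in\dd_m}T_Qf\Big|=\sup_k|\E_{k+s+1}\Sha f| .
$$
Indeed, each $T_Qb$ vanishes off $\Omega$. For $\Sha g$ and $\Sha\beta$, one replaces Chebyshev's inequality by Doob's weak-type inequality in $L^2$ and $L^q$, respectively.

\subsection{On the hypotheses}

For the operators \eqref{eq:LMP}, Corollary \ref{cor:LMP} has no additional hypothesis. For non-cancellative shifts we assume boundedness on $L^2(\mu)$, as in \cite[Theorem 5.3]{LMP}, but not the local $L^2$ condition required there. The $L^2$ term cannot be deleted from \eqref{eq:suff}. For Lebesgue measure, $\Sha f=\sum_{k<n}\E_k(f\ep_k)$ has complexity $(0,0)$ and $\Gamma=1$, while testing on $f=\sum_{k<n}\ep_k$ gives $\|\Sha\|_{1\to1,\infty}\ge\sqrt n$. We do not characterize the weak-type shifts that are unbounded on $L^2(\mu)$.

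Theorem \ref{thm:A2} concerns normalized shifts. Non-normalized shifts over balanced measures require different weight classes \cite{CPW}. The optimal dependence on the complexity in that setting, left open in \cite{GL}, is not settled here.

\end{document}
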